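\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Balanced quasimodular forms of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balanced quasimodular forms with prescribed exponents are known to exist in depth $\leq4$. We prove that in every depth $r$ they exist and are unique for almost all exponents. A cube of side $H$ contains $O(H^{r-\delta})$ exceptions, uniformly in the weight and in the position of the cube. For $r\geq5$ the underlying dimension formula does fail infinitely often. We also determine the shape of the modular differential equations of these forms, and describe the set of weights in which the extremal problem of M.~Kaneko and M.~Koike can fail.
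\end{abstract}
\maketitle

\section{Introduction}

M.~Kaneko and M.~Koike \cite{KK} asked whether a quasimodular form of weight $w$ and depth $\leq r$ is determined by its first $\dim\QM_w^r$ Fourier coefficients. P.~J.~Grabner \cite{Gr} placed this question in a larger one. The transformation law of such a form $f$ involves $r+1$ companions $g_0=f,g_1,\ldots,g_r$. He calls $f$ \emph{balanced} if their orders at $i\infty$, the \emph{exponents} of $f$, satisfy
\begin{equation}\label{eq:bal}
\lambda_0\geq\cdots\geq\lambda_r\geq0,\qquad
\lambda_0+\cdots+\lambda_r=\dim\QM_w^r-1
\end{equation}
and $\lambda_\ell<\dim\QM_{w-2\ell}^{r-\ell}$. Linear algebra always gives a form with \emph{at least} these orders. The problem is to show that no further vanishing occurs.

For $r\leq4$ this follows from a Wronskian estimate, as shown by F.~Pellarin \cite{Pe} for $\lambda_1=\cdots=\lambda_r=0$ and by Grabner for balanced forms. In higher depth the estimate misses by about $r^2/12$. The associated differential equations then have apparent singularities and accessory parameters, and are no longer determined by their exponents.

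There is a parallel problem for vector valued modular forms. For representations in which $T:z\mapsto z+1$ is diagonalizable, T.~Gannon \cite[Section~3]{Ga} shows that at least one exponent with the correct sum is ``bijective''. He also shows that the correct sum is sufficient for generic representations, but not in general. Quasimodular forms belong to one particular representation, in which $T$ is a single Jordan block.

We prove that in \emph{every} depth, almost every vector \eqref{eq:bal} is the vector of exponents of a balanced form, unique up to a factor. Of the roughly $w^r$ vectors in weight $w$, only $O(w^{r-\delta})$ are exceptions, where $\delta=\delta(r)>0$. The estimate is local. For example, in each weight only $O(H^{r-\delta})$ of the nearly extremal vectors with $\lambda_1\leq H$ are exceptions. We do not settle the original question of Kaneko and Koike, which concerns a single vector in each weight.

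Section~\ref{sec:basics} reduces the problem to the study of a set $S_w$ of exceptional exponents. In Section~\ref{sec:trans} we show that translating the exponents is an algebraic operation of polynomially bounded degree. It follows that $S_w$ is sparse unless it contains a coset of a lattice of full rank. Section~\ref{sec:KZ} excludes such cosets and is the main step. There we change variables by means of a solution of the Kaneko--Zagier equation and let its weight tend to infinity. In the limit, one translation becomes multiplication by a power of a rational function, and so depends polynomially on its length. Section~\ref{sec:bal} contains the main theorems, and Section~\ref{sec:ext} returns to extremal forms.

\section{Basics}\label{sec:basics}

We fix $r\geq1$ and put $n=r+1$. Weights $w$ are even. We write $f'=q\,df/dq$ and $\partial_kf=f'-\frac k{12}E_2f$, and $\M_k^!$ denotes the weakly holomorphic modular forms of weight $k$ for the full modular group. For $\lambda\in\Z^n$ we put $|\lambda|=\lambda_0+\cdots+\lambda_r$. The unit vectors are $\e_0,\ldots,\e_r$, and $\one$ is their sum.

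\subsection{Quasimodular forms and their companions}
Let $\K$ be the space of polynomials of degree $\leq r$ in $Y$ over $\C((q))$, and let
\[
\Q_w=\bigoplus_{\ell=0}^r\M^!_{w-2\ell}Y^\ell\subset\K .
\]
For $F\in\K$ define $g_\ell(F)$ by
\[
F=\sum_{\ell=0}^r g_\ell(F)X^\ell,\qquad X=Y-E_2 .
\]
Since $E_2,E_4,E_6$ are algebraically independent, $F\mapsto g_0(F)=F(E_2)$ identifies $\Q_w$ with the weakly holomorphic quasimodular forms of weight $w$ and depth $\leq r$. The $g_\ell(F)$ are the companions of \cite{Gr}, up to non-zero constants.

The operator $\partial_{w-r}$ induces a map $\nabla:\Q_w\to\Q_{w+2}$ (see \cite[Section~2]{Gr}). By Ramanujan's identities, the commutator of $\partial/\partial E_2$ with $q\,d/dq$ is multiplication by one twelfth of the weight. This gives
\begin{equation}\label{eq:nabla}
g_\ell(\nabla F)=\partial_{w-r}\,g_\ell(F)+\frac{n-\ell}{12}\,g_{\ell-1}(F),
\qquad g_{-1}=0.
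\end{equation}
We use \eqref{eq:nabla} to extend $\nabla$ to $\K$. In iterates $\nabla^i$, the weight is raised by $2$ at each step.

For $\lambda_0\geq\cdots\geq\lambda_r$ put
\[
L(\lambda)=\{F\in\K:\ord g_\ell(F)\geq\lambda_\ell\text{ for all }\ell\},
\qquad V_w(\lambda)=\Q_w\cap L(\lambda).
\]
If $\lambda_r\geq0$, then $V_w(\lambda)$ is a subspace of $\QM_w^r$. For \emph{arbitrary} $\lambda\in\Z^n$ we define $L(\lambda)$ and $V_w(\lambda)$ by first arranging $\lambda$ in decreasing order. By \eqref{eq:nabla}, each $L(\lambda)$ is stable under $\nabla$. If $\lambda\leq\mu$ in every coordinate, then $L(\mu)\subset L(\lambda)$ has codimension $|\mu|-|\lambda|$.

\subsection{The modular Wronskian}
For every even $k$ let $d(k)=\lfloor k/12\rfloor$ if $k\equiv2\pmod{12}$, and $d(k)=\lfloor k/12\rfloor+1$ otherwise. The $\C[j]$-module $\M_k^!$ is freely generated by a form of order $d(k)-1$. We put
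\[
\chi_w=\sum_{\ell=0}^r d(w-2\ell).
\]
Then $\chi_{w+12}=\chi_w+n$, and $\chi_w=\dim\QM_w^r$ for $w\geq2r$. The next lemma is the estimate of \cite{Ma,Pe,Gr}, in the form that we need.

\begin{lemma}\label{lem:W}
For $0\neq F\in V_w(\lambda)$, the determinant $W(F)=\det(g_\ell(\nabla^iF))_{0\leq i,\ell\leq r}$ is a non-zero element of $\M^!_{wn}$ of order at least $|\lambda|$. In particular $|\lambda|\leq d(wn)-1\leq wn/12$.
\end{lemma}

\begin{proof}
The determinant is unchanged if we expand in powers of $Y$ instead of $X$, so it is modular of weight $wn$. The bound on its order follows from $\nabla^iF\in L(\lambda)$. For $0\leq k\leq r$ put
\[
u_k(F)=\sum_{\ell=0}^k12^\ell(r-\ell)!\,\frac{(2\pi iz)^{k-\ell}}{(k-\ell)!}\,g_\ell(F).
\]
By \eqref{eq:nabla} we have $u_k(\nabla F)=\partial_{w-r}u_k(F)$. Hence $W(F)$ is a non-zero multiple of the ordinary Wronskian of $u_0(F),\ldots,u_r(F)$. These functions are linearly independent because $g_0(F)\neq0$.
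\end{proof}

\subsection{Regular and exceptional exponents}
The Birkhoff--Grothendieck theorem, applied to the free $\C[j]$-module $\Q_w$ and the $\C[[1/j]]$-lattice $L(\lambda)$, gives a basis $b_0,\ldots,b_r$ of $\Q_w$ and integers $a_0,\ldots,a_r$ such that the $j^{a_i}b_i$ form a basis of $L(\lambda)$. Thus the elements $j^kb_i$ with $0\leq k\leq a_i$ form a basis of $V_w(\lambda)$. Comparing orders of determinants, we obtain
\begin{equation}\label{eq:split}
\dim V_w(\lambda)=\sum_i\max(a_i+1,0),\qquad
\sum_i(a_i+1)=\chi_w-|\lambda|.
\end{equation}
Replacing $w$ by $w+12$, or $\lambda$ by $\lambda-\one$, increases every $a_i$ by one.

\begin{definition}
A vector $\lambda\in\Z^n$ is \emph{regular} if
\[
\dim V_w(\lambda)=\max(\chi_w-|\lambda|,0)\quad\text{for every even }w.
\]
We put $\Lambda=\{\nu\in\Z^n:|\nu|=0\}$, $\Lambda_w=\{\lambda\in\Z^n:|\lambda|=\chi_w\}$, and
\[
S_w=\{\lambda\in\Lambda_w:V_w(\lambda)\neq0\}.
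\]
\end{definition}

The set $S_w$ is invariant under permutations of the coordinates. Moreover $S_{w+12}=S_w+\one$, so up to translation there are only six such sets.

Let $\lambda\in\Lambda_w$. Since $b_i\in V_w(\lambda+a_i\one)$, Lemma~\ref{lem:W} gives $a_i\leq w/12-\chi_w/n$. This bound is periodic in $w$, and the sum of the $a_i$ is $-n$. Hence there is an integer $c=c(r)\geq1$ with $|a_i|\leq c$. For $\lambda\in\Lambda_w$ and $b\geq0$ we conclude that
\begin{equation}\label{eq:dim}
\dim V_w(\lambda-(c+b)\one)=(c+b)n.
\end{equation}
Furthermore, $U_\lambda=V_w(\lambda-c\one)$ contains a basis of $L(\lambda-c\one)$, and the space in \eqref{eq:dim} equals $U_\lambda+jU_\lambda+\cdots+j^bU_\lambda$.

The following lemma is the counterpart of \cite[Theorem~3.2(b)]{Ga}.

\begin{lemma}\label{lem:one}
We have $S_w\neq\Lambda_w$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $|\lambda|=\chi_w-cn$ and $\lambda_{\ell-1}-\lambda_\ell>cn$ for all $\ell\geq1$. Then $\dim V_w(\lambda)=cn$. Multiply a non-zero element of this space by the largest power of $j$ that keeps it in $L(\lambda)$. For some $\ell$, its $\ell$-th companion then has order exactly $\lambda_\ell$. Replacing $\lambda$ by $\lambda+\e_\ell$ therefore lowers the dimension by one. The vector stays strictly decreasing during $cn$ such steps, and we arrive at a point of $\Lambda_w\setminus S_w$.
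\end{proof}

\section{Translating the exponents}\label{sec:trans}

In this section and the next, $w$ is fixed. The passage from $\lambda$ to $\lambda+\nu$ is a Schlesinger transformation (see \cite{JM}). We need a description of it that remains valid when exponents coincide or change their order.

Put $t=1/j$ and
\[
\D=\frac{E_4E_6}{\Delta}\nabla,\qquad \theta=t\D+\frac{w-r}{12}.
\]
The operator $\D$ preserves $\Q_w$, the operator $\theta$ preserves every $L(\lambda)$, and
\begin{equation}\label{eq:leib}
\D(\varphi F)=\varphi\,\D F-j(j-1728)\frac{d\varphi}{dj}F
\qquad(\varphi\in\C((t))).
\end{equation}

\begin{lemma}\label{lem:theta}
Let $\lambda,\mu\in\Z^n$ with $0\leq\mu_i\leq B$ for all $i$, and put
\[
Q(T)=\prod_{i=0}^r\ \prod_{k=\mu_i}^{B-1}(T-\lambda_i-k).
\]
Then $L(\lambda+\mu)=\{F\in L(\lambda):Q(\theta)F\in t^BL(\lambda)\}$.
\end{lemma}

\begin{proof}
For $\lambda\leq\lambda'$, filter $L(\lambda)/L(\lambda')$ by powers of $q$. The $m$-th graded piece has a basis $q^mX^\ell$, where $\ell$ runs through an interval whose length is the number of $i$ with $\lambda_i\leq m<\lambda_i'$. Since $tE_4E_6/\Delta=1+O(q)$, equation \eqref{eq:nabla} shows that $\theta$ acts on this piece as a single Jordan block with eigenvalue $m$.

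Different pieces have different eigenvalues. Hence $L(\lambda)/t^BL(\lambda)$ is a cyclic $\C[\theta]$-module, and its submodule $L(\lambda+\mu)/t^BL(\lambda)$ has characteristic polynomial $Q$. In a cyclic module, such a submodule is the kernel of $Q(\theta)$.
\end{proof}

We now introduce coordinates. Fix a $\C[j]$-basis of $\Q_w$ and put $N=cn$. For $\lambda\in\Lambda_w$ and $\mathbf F=(F_1,\ldots,F_N)\in U_\lambda^N$, consider all $n\times n$ minors of the $2N$ vectors $F_k,\D F_k$. These vectors lie in $L(\lambda-(c+1)\one)$, so by \eqref{eq:split} the minors are polynomials in $j$ of degree at most $N$. Let
\[
\xi(\lambda,\mathbf F)\in\C^M
\]
consist of $\lambda$ and the coefficients of all these minors. The number $M$ depends only on $r$.

Let $\vartheta$ be the minor of $F_1,\ldots,F_n$, and let $\vartheta_0$ be its coefficient of $j^{N-n}$. We have $\deg\vartheta\leq N-n$, with equality exactly if $F_1,\ldots,F_n$ is a basis of $L(\lambda-c\one)$. We call $\mathbf F$ \emph{good} if it spans $U_\lambda$ and $\vartheta_0\neq0$. Good tuples are Zariski dense in $U_\lambda^N$.

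For an algebraic set $C\subset\C^M$ put
\[
A(C)=\{\lambda\in\Lambda_w:\xi(\lambda,\mathbf F)\in C\text{ for all }\mathbf F\in U_\lambda^N\}.
\]
The map $C\mapsto A(C)$ preserves intersections. It also preserves finite unions, because $U_\lambda^N$ is irreducible.

\begin{proposition}\label{prop:trans}
There is an algebraic set $C_0$ with $S_w=A(C_0)$. Moreover, there is a constant $\kappa$ with the following property. If $C$ is defined by polynomials of degree $\leq D$ and $\nu\in\Lambda$, then
\[
A(C)-\nu=A(C^\nu)
\]
for a set $C^\nu$ defined by polynomials of degree $\leq D(2+\|\nu\|_\infty)^\kappa$.
\end{proposition}

\begin{proof}
Let $b=\|\nu\|_\infty\geq1$, let $\mathbf F$ be good, and write $\xi=\xi(\lambda,\mathbf F)$. We call a quantity \emph{controlled} if it is a polynomial in $\xi$ and $1/\vartheta_0$ that does not depend on $\lambda$ or $\mathbf F$, and whose degree is bounded by a fixed polynomial in $b$. By Cramer's rule, the coordinates of $F_k$ and $\D F_k$ with respect to $F_1,\ldots,F_n$ are minors divided by $\vartheta$. The first $O(b)$ coefficients of their expansions in $t$ are therefore controlled.

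We have $\lambda\in S_w$ exactly if the map
\[
U_\lambda\longrightarrow L(\lambda-c\one)/t^cL(\lambda-c\one)
\]
between $N$-dimensional spaces is singular. In the bases $F_k$ and $t^aF_i$ its determinant is a fixed polynomial in $\xi$ and $1/\vartheta_0$. Clearing the denominator gives $C_0$.

Now put $\lambda'=\lambda-(c+b)\one$ and $\mu=\nu+b\one$, so that $U_{\lambda+\nu}=V_w(\lambda'+\mu)$. The space $L(\lambda')/t^{2b}L(\lambda')$ has the basis $t^aF_i$ with $-b\leq a<b$ and $1\leq i\leq n$. By \eqref{eq:leib}, the matrix of $\theta$ in this basis is controlled. Let $Q$ be the polynomial of Lemma~\ref{lem:theta} for $\lambda'$, $\mu$ and $B=2b$. It has degree $bn$, so the linear map
\[
(p_{ak})\longmapsto Q(\theta)\sum_{a=0}^b\sum_{k=1}^Np_{ak}\,j^aF_k
\pmod{t^{2b}L(\lambda')}
\]
has a controlled matrix. The sums $\sum p_{ak}j^aF_k$ run through $V_w(\lambda')$, and those coming from the kernel run through $U_{\lambda+\nu}$. By \eqref{eq:dim}, the rank is therefore exactly $bn$, for every $\lambda$.

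Consequently the kernel is spanned by the vectors of signed maximal minors of the $bn\times(bn+1)$ submatrices. These vectors are controlled. Taking $N$ linear combinations of them with variable coefficients $\mathbf u$, we obtain a tuple $\mathbf F^*(\mathbf u)$ that runs through $U_{\lambda+\nu}^N$. By multilinearity and \eqref{eq:leib}, $\xi(\lambda+\nu,\mathbf F^*(\mathbf u))$ is a polynomial in $\mathbf u$ with controlled coefficients.

Insert this polynomial into the equations of $C$, take all coefficients with respect to $\mathbf u$, and clear the powers of $\vartheta_0$. The resulting equations have the asserted degree and define $C^\nu$. For good $\mathbf F$ they hold at $\xi$ if and only if $\lambda+\nu\in A(C)$. Since good tuples are dense, the proposition follows.
\end{proof}

\begin{lemma}\label{lem:noeth}
Let $\mu\in\Lambda_w$ and $m\geq1$. Suppose that for every finite set $E\subset m\Lambda$ there is a $\lambda\in\mu+m\Lambda$ with $\lambda+E\subset S_w$. Then $\mu+m\Lambda\subset S_w$.
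\end{lemma}

\begin{proof}
The intersection of the sets $C_0^\nu$ over $\nu\in m\Lambda$ equals the intersection over a finite subset $E$. For this $E$, the inclusion $\lambda+E\subset S_w$ implies $\lambda+m\Lambda\subset S_w$.
\end{proof}

Let $\Lambda'\subset\Lambda$ be a subgroup with a fixed basis $v_1,\ldots,v_k$. A \emph{box of size $H$} is a set $\lambda+\{\sum h_iv_i:h_i\in\Z,\ 0\leq h_i<H\}$ with $\lambda\in\Lambda_w$. A point $\lambda$ of a set $A$ is \emph{$\Lambda'$-periodic} if $\lambda+m\Lambda'\subset A$ for some $m\geq1$.

The next proof adapts the Noetherian induction by which J.~P.~Bell, D.~Ghioca and T.~J.~Tucker \cite{BGT} obtain density zero in the dynamical Mordell--Lang problem; see also \cite{Pt}. The power saving comes from the degree bound in Proposition~\ref{prop:trans}.

\begin{proposition}\label{prop:count}
There is a $\delta>0$ such that every box of size $H$ contains $O(H^{k-\delta})$ points of $S_w$ that are not $\Lambda'$-periodic. The bound is uniform in the position of the box.
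\end{proposition}

\begin{proof}
We prove the following by induction on $e$. There are $a,\delta>0$ such that, whenever $C$ has dimension $\leq e$ and is defined in degree $\leq D$ with $D\geq2$, a box contains at most $D^aH^{k-\delta}$ non-periodic points of $A(C)$. This is trivial for empty $C$.

By B\'ezout's inequality, the degrees of the irreducible components of $C$ add up to at most $D^M$. An irreducible variety is the zero set of polynomials whose degrees do not exceed its own (see \cite{He} for both facts). A non-periodic point of $A(C)$ is a non-periodic point of $A(C')$ for some component $C'$. Hence we may assume that $C$ is irreducible.

Suppose that for every $v\in\{\pm v_1,\ldots,\pm v_k\}$ there is an $m\geq1$ with $C\subset C^{mv}$. Then $A(C)+mv\subset A(C)$ for each of these pairs, and all points of $A(C)$ are periodic.

Otherwise there is a $v$ such that $C\cap C^{mv}$ has smaller dimension than $C$ for all $m\geq1$. Let $1\leq J\leq H$. Consider the points $\lambda\in A(C)$ for which none of $\lambda+v,\ldots,\lambda+Jv$ lies in $A(C)$. On any line parallel to $v$ they are more than $J$ steps apart, so the box contains at most $2H^k/J$ of them. Every other non-periodic point is a non-periodic point of $A(C\cap C^{mv})$ for some $m\leq J$. If $a,\delta$ are the constants for dimension $e-1$, with $\delta\leq1$, the total is at most
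\[
\frac{2H^k}{J}+J\bigl(D(2+J\|v\|_\infty)^\kappa\bigr)^aH^{k-\delta}.
\]
The choice $J=\lceil H^{\delta/(\kappa a+2)}\rceil$ completes the induction. Finally, take $C=C_0$.
\end{proof}

\section{A degeneration of the Kaneko--Zagier equation}\label{sec:KZ}

We now show that $S_w$ has no $\Lambda$-periodic points. We use the vectors
\[
\rho=(r,r-2,\ldots,-r),\qquad \alpha=\e_0-\e_r,
\]
both of which lie in $\Lambda$.

\subsection{Lines parallel to $\rho$}
For $k\geq1$ let $\varphi_k$ be the extremal form of depth $1$ and weight $12k$. Its companions have orders exactly $2k$ and $0$, and it solves the Kaneko--Zagier equation
\begin{equation}\label{eq:KZ}
\partial_{12k+1}\partial_{12k-1}\varphi_k=\Bigl(k^2-\frac1{144}\Bigr)E_4\varphi_k
\end{equation}
(see \cite[Theorem~2.1]{KK} and \cite[Section~6.1]{Gr}). Put $\varepsilon=1/k$. Let $G$ be the linear polynomial in $Y$ belonging to $\Delta^{-k}\varphi_k$, and put $\widetilde G=\varepsilon\nabla G$, with $\nabla$ taken in depth $1$.

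By Lemma~\ref{lem:W}, the determinant of $G$ and $\widetilde G$ is a non-zero holomorphic modular form of weight $0$, hence a constant. Therefore
\begin{equation}\label{eq:subst}
\Phi=\sum_{i=0}^rh_iY^i\longmapsto\sum_{i=0}^rh_iG^{r-i}\widetilde G^{\,i}
\end{equation}
is an automorphism of $\Q_w$, and of $\K$.

For $\ell=0,1$ put $\eta_\ell=g_\ell(\widetilde G)/g_\ell(G)$. These are power series with constant terms $1+\varepsilon/12$ and $-1+\varepsilon/12$. Up to units of $\C[[q]]$, the polynomial $\widetilde G-\eta_0G$ equals $q^{-k}X$, and $\widetilde G-\eta_1G$ equals $q^k$. Let $\mu\in\Lambda_w$, and let $k$ be so large that $\mu+k\rho$ is decreasing. Then the preimage of $L(\mu+k\rho)$ under \eqref{eq:subst} has the basis
\begin{equation}\label{eq:pre}
q^{\mu_\ell}(Y-\eta_0)^\ell(Y-\eta_1)^{r-\ell},\qquad0\leq\ell\leq r.
\end{equation}
This lattice lies between $q^{\max\mu_i}L(0)$ and $q^{\min\mu_i}L(0)$. It thus depends only on the first $\max\mu_i-\min\mu_i$ coefficients of $\eta_0$ and $\eta_1$.

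By \eqref{eq:nabla} and \eqref{eq:KZ}, the Riccati equation
\begin{equation}\label{eq:ric}
\varepsilon\,\partial_2\eta+\eta^2=\Bigl(1-\frac{\varepsilon^2}{144}\Bigr)E_4
\end{equation}
holds for $\eta_0$, and holds modulo $q^{2k}$ for $\eta_1$.

Now regard $\varepsilon$ as a variable. Equation \eqref{eq:ric} has unique solutions $\eta_\pm\in\C(\varepsilon)[[q]]$ with constant terms $\pm1+\varepsilon/12$, since computing the coefficient of $q^m$ only requires a division by $m\varepsilon\pm2$. All coefficients are regular at $\varepsilon=0$. The first $2k$ of them are regular at $\varepsilon=1/k$, where they agree with those of $\eta_0$ and $\eta_1$.

We are led to the following conditions on $\Phi\in\Q_w$:
\begin{equation}\label{eq:sys}
\Phi=\sum_{\ell=0}^rc_\ell\,(Y-\eta_+)^\ell(Y-\eta_-)^{r-\ell}
\quad\text{with }\ord c_\ell\geq\mu_\ell .
\end{equation}
They force $\Phi$ into the finite-dimensional space $V_w((\min\mu_i)\one)$. On this space they form a linear system, whose matrix $N_\mu(\varepsilon)$ has rational entries that are regular at $0$. By \eqref{eq:pre},
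\begin{equation}\label{eq:ker}
\dim V_w(\mu+k\rho)=\dim\ker N_\mu(1/k)\qquad\text{for all large }k.
\end{equation}

\begin{definition}
We call $\mu\in\Lambda_w$ \emph{degenerate} if $N_\mu(\varepsilon)$ has a non-zero kernel over $\C(\varepsilon)$.
\end{definition}

By \eqref{eq:ker}, if $\mu$ is degenerate then $\mu+k\rho\in S_w$ for all large $k$. Otherwise $\mu+k\rho\notin S_w$ for all large $k$.

\subsection{Lines parallel to $\alpha$}
We now expand $\eta_\pm$ in powers of $\varepsilon$, as in the WKB method.

\begin{proposition}\label{prop:alpha}
For every $\mu\in\Lambda_w$, the set of $m\in\Z$ for which $\mu+m\alpha$ is degenerate is either finite or all of $\Z$.
\end{proposition}

\begin{proof}
Put $R_K=\C[\varepsilon]/(\varepsilon^K)$. Let $h_K(\mu)$ be the dimension over $\C$ of the space of solutions $\Phi\in\Q_w\otimes R_K$ of \eqref{eq:sys}. The Smith normal form of $N_\mu$ over $\C[[\varepsilon]]$ shows that $h_K(\mu)\geq K$ if $\mu$ is degenerate, and that $h_K(\mu)$ is bounded in $K$ otherwise.

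We claim that, for fixed $K$ and $\mu$, the number $h_K(\mu+m\alpha)$ is the nullity of a finite matrix whose entries are polynomials in $m$. This implies the proposition. Indeed, if $\mu+m_0\alpha$ is not degenerate, choose $K$ with $h_K(\mu+m_0\alpha)<K$. A minor that is non-zero at $m_0$ has only finitely many zeros, so $h_K(\mu+m\alpha)<K$ for all but finitely many $m$.

To prove the claim, put
\[
s=\sqrt{E_4}=1+120q+\cdots,\qquad x=E_6/s^3=1-864q+\cdots .
\]
Then $\partial_2s=-s^2x/6$ and $x'=s(x^2-1)/2$. For $\eta=s\,p(x)$, equation \eqref{eq:ric} becomes
\[
\varepsilon\Bigl(\frac{x^2-1}2\,\frac{dp}{dx}-\frac x6\,p\Bigr)+p^2=1-\frac{\varepsilon^2}{144}.
\]
This equation has a unique solution $p\in1+\varepsilon\,\C[x][[\varepsilon]]$, and $-p(-x)$ is a second solution. A solution of \eqref{eq:ric} in $\C[[q,\varepsilon]]$ is determined by its reduction $\pm s$ modulo $\varepsilon$. Hence
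\[
\eta_+=s\,p(x),\qquad \eta_-=-s\,p(-x).
\]

Next we describe $\Q_w$ in terms of $x$. If $k=4a+6b-12e$, then
\[
s^{-k/2}E_4^aE_6^b\Delta^{-e}=x^b\Bigl(\frac{1728}{1-x^2}\Bigr)^e .
\]
For given $k$ and $b,e\geq0$, the exponent $a$ is a non-negative integer exactly if $b\equiv k/2\pmod2$ and $b-2e\leq k/6$. Thus $s^{-k/2}\M_k^!$ consists of the elements of $\mathcal A=\C[x,(x^2-1)^{-1}]$ of parity $(-1)^{k/2}$ and degree at most $k/6$.

Substitute $Y=sZ$ and write $s^{-w/2}\Phi=\Psi(x,Z)$. Then $\Q_w$ corresponds to the polynomials $\Psi\in\mathcal A[Z]$ of degree $\leq r$ that satisfy $\Psi(-x,-Z)=(-1)^{w/2}\Psi(x,Z)$, and whose coefficient of $Z^i$ has degree at most $(w-2i)/6$ in $x$.

Since $p(x)+p(-x)\equiv2\pmod\varepsilon$ is a unit of $R_K[x]$, the polynomials
\[
P_\ell=(Z-p(x))^\ell(Z+p(-x))^{r-\ell},\qquad0\leq\ell\leq r,
\]
form an $R_K[x]$-basis of the polynomials of degree $\leq r$ in $Z$. They satisfy $P_\ell(-x,-Z)=(-1)^rP_{r-\ell}(x,Z)$. Writing $\Psi=\sum\gamma_\ell P_\ell$, we see that $h_K(\mu)$ is the dimension of the space of $(\gamma_\ell)\in(\mathcal A\otimes R_K)^n$ such that
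\begin{enumerate}
\item[(a)] $\gamma_\ell$ has order at least $\mu_\ell$ at $x=1$;
\item[(b)] $\gamma_{r-\ell}(-x)=(-1)^{r+w/2}\gamma_\ell(x)$;
\item[(c)] the coefficient of $Z^i$ in $\sum\gamma_\ell P_\ell$ has degree at most $(w-2i)/6$.
\end{enumerate}

Consider these conditions for $\mu+m\alpha$. Put $u=(x-1)/(x+1)$ and
\[
\gamma_0=u^m\beta_0,\qquad\gamma_r=u^{-m}\beta_r,\qquad
\gamma_\ell=\beta_\ell\quad(0<\ell<r).
\]
The function $u$ has a simple zero at $x=1$, and $u(-x)=1/u(x)$. Hence (a) and (b) for $\gamma$ and $\mu+m\alpha$ are equivalent to (a) and (b) for $\beta$ and $\mu$. They bound the pole orders of the $\beta_\ell$ at $\pm1$. Since $u(\infty)=1$, condition (c) implies a bound for the degrees of the $\beta_\ell$ that does not depend on $m$.

So $\beta$ ranges over a finite-dimensional space independent of $m$. On this space, (c) requires the vanishing of a fixed finite set of coefficients in expansions at $x=\infty$. These coefficients are polynomials in $m$, because
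\[
u^m=\exp\Bigl(-2m\Bigl(\frac1x+\frac1{3x^3}+\frac1{5x^5}+\cdots\Bigr)\Bigr).
\]
This proves the claim.
\end{proof}

\begin{proposition}\label{prop:nocoset}
The set $S_w$ has no $\Lambda$-periodic points.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of these points. We first show that $\mathcal P+\alpha\subset\mathcal P$.

Suppose that $\mu+m\Lambda\subset S_w$, and let $\mu'$ be a point of this coset. For all integers $a,k$ the point $\mu'+am\alpha+km\rho$ lies in $S_w$. Hence $\mu'+am\alpha$ is degenerate for all $a$. By Proposition~\ref{prop:alpha}, $\mu'+\alpha$ is degenerate as well.

Given a finite set $E\subset m\Lambda$, it follows that $\mu+\alpha+km\rho+E\subset S_w$ for all large $k$. Lemma~\ref{lem:noeth} now gives $\mu+\alpha+m\Lambda\subset S_w$, as required.

Like $S_w$, the set $\mathcal P$ is invariant under permutations. Thus $\mathcal P+\e_i-\e_\ell\subset\mathcal P$ for all $i\neq\ell$, and $\mathcal P$ is either empty or all of $\Lambda_w$. Lemma~\ref{lem:one} excludes the second case.
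\end{proof}

\section{Balanced quasimodular forms and their differential equations}\label{sec:bal}

From now on, $\delta>0$ and all implied constants depend only on $r$. A cube is a product of $n$ intervals of the same length $H\geq1$.

\begin{theorem}\label{thm:dim}
For every integer $\sigma$, every cube of side $H$ contains only $O(H^{r-\delta})$ vectors $\lambda\in\Z^n$ with $|\lambda|=\sigma$ that are not regular.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:count} and~\ref{prop:nocoset}, every cube of side $H$ contains $O(H^{r-\delta})$ points of $S_w$. The bound is uniform in $w$, since $S_{w+12}=S_w+\one$.

In each of the six even classes modulo $12$, choose $w$ such that $\tau=\chi_w-\sigma$ satisfies $0\leq\tau<n$. Apart from $O(H^{r-\delta})$ exceptions, the vectors $\lambda$ under consideration satisfy
\[
\lambda+\tau\e_0\notin S_w,\qquad\lambda-(n-\tau)\e_0\notin S_{w-12}
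\]
for all six weights. The first condition gives $\dim V_w(\lambda)\leq\tau$, so that all $a_i\geq-1$ in \eqref{eq:split}. The second gives $V_{w-12}(\lambda)=0$, so that all $a_i\leq0$. The $a_i$ therefore differ by at most one, and \eqref{eq:split} yields the required dimension for every weight in the class.
\end{proof}

\begin{remark}\label{rem:sharp}
For $r\leq4$ one has $\chi_w=d(wn)$ (see \cite[Section~2]{Pe}). Then $S_w$ is empty by Lemma~\ref{lem:W}, and every $\lambda$ is regular.

For $r\geq5$ exceptions cannot be avoided. The values of $12d(k)-k$ for $k\equiv0,2,\ldots,10\pmod{12}$ are $12,-2,8,6,4,2$. It follows that $12\chi_w=wn$ for $r=5$, and
\begin{equation}\label{eq:five}
12\chi_w\leq wn\qquad\text{for all }r\geq5.
\end{equation}
The form $\varphi_k^r$ has weight $w=12kr$ and lies in $V_w(\lambda)$ for $\lambda=2k(r,r-1,\ldots,0)$. Here $|\lambda|=wn/12\geq\chi_w$, so none of these vectors is regular.
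\end{remark}

\begin{theorem}\label{thm:bal}
Let $w\geq2r$ and put $m=w(r+1)-12(\dim\QM_w^r-1)$. In any cube of side $H$, all but $O(H^{r-\delta})$ of the vectors $\lambda$ satisfying \eqref{eq:bal} have the following properties.
\begin{enumerate}
\item There is a balanced quasimodular form $f$ of weight $w$ and depth exactly $r$ with exponents $\lambda$. Every element of $\QM_w^r$ whose companions vanish at least to these orders is a multiple of $f$.
\item The form $f$ solves a modular differential equation
\[
B_m\partial_{w-r}^{r+1}f+B_{m+2}\partial_{w-r}^rf+\cdots+B_{m+2r+2}f=0
\]
with holomorphic modular forms $B_k$ of weight $k$ and $B_m(i\infty)=1$. Its Frobenius exponents are $\lambda_0,\ldots,\lambda_r$.
\item If $r\geq5$, then $f$ solves no such equation of order $r+1$ with leading coefficient $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dim} we may assume that $\lambda$ and all $\lambda+\e_\ell$ are regular. Discarding $O(H^{r-1})$ further vectors, we may also assume that all differences $\lambda_{\ell-1}-\lambda_\ell$ exceed a constant $c_1=c_1(r)\geq1$.

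Then $\dim V_w(\lambda)=1$ and $V_w(\lambda+\e_\ell)=0$. A generator $F$ of $V_w(\lambda)$ therefore has $\ord g_\ell(F)=\lambda_\ell$ for all $\ell$. In particular $f=g_0(F)$ has depth $r$. For $\ell\geq1$ and $c_1$ large enough,
\[
\lambda_\ell\leq\frac{|\lambda|-c_1}{\ell+1}
\leq\frac{w(n-\ell)}{12}-\frac{c_1}n<\dim\QM_{w-2\ell}^{r-\ell}.
\]
The corresponding inequality for $\ell=0$ follows from \eqref{eq:bal}. This proves (1).

Let $W_i$ be the determinant of $F,\nabla F,\ldots,\nabla^nF$ with $\nabla^iF$ omitted. Then $\sum_i(-1)^iW_i\nabla^iF=0$. As in Lemma~\ref{lem:W}, $W_i$ is modular of weight $wn+2(n-i)$ and has order at least $|\lambda|$. So $W_i/\Delta^{|\lambda|}$ is holomorphic of weight $m+2(n-i)$.

By \eqref{eq:nabla}, the coefficient of $q^{\lambda_\ell}$ in $g_\ell(\nabla^iF)$ is that of $g_\ell(F)$, multiplied by
\[
\prod_{k=0}^{i-1}\Bigl(\lambda_\ell-\frac{w-r+2k}{12}\Bigr).
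\]
The $\lambda_\ell$ are distinct, so Vandermonde's determinant shows that $W_n=W(F)$ has order exactly $|\lambda|$. Hence we can normalize $B_m(i\infty)=1$. Applying $g_\ell$ to the equation shows that $\lambda_\ell$ is a root of its indicial polynomial. This proves (2).

In an equation with leading coefficient $1$, the next coefficient has weight $2$ and vanishes. Abel's identity then gives $\partial_{wn}W(F)=0$, so that $W(F)$ has order $wn/12$ and $m=0$. For $r\geq5$ this contradicts \eqref{eq:five}.
\end{proof}

\section{Extremal quasimodular forms and the question of Kaneko and Koike}\label{sec:ext}

We finally fix $\lambda^*=(\lambda_1,\ldots,\lambda_r)$ with $\lambda_1\geq\cdots\geq\lambda_r\geq0$ and let the weight vary. We call $w$ \emph{exceptional for $\lambda^*$} if
\[
V_w(\chi_w-|\lambda^*|,\lambda_1,\ldots,\lambda_r)\neq0.
\]
Kaneko and Koike ask whether no weight $w\geq2r$ is exceptional for $\lambda^*=0$.

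\begin{theorem}\label{thm:ray}
There is a modulus $m_r$, depending only on $r$, with the following property. For every $\lambda^*$, the exceptional weights consist of some residue classes modulo $m_r$ and of a set with $O(T^{1-\delta})$ elements in any interval of length $T\geq1$. For all but $O(H^{r-\delta})$ of the vectors $\lambda^*\in[0,H]^r$, no residue classes occur.
\end{theorem}

\begin{proof}
It is enough to treat the weights $w+12a$ for a fixed $w$. Put $\mu=(\chi_w-|\lambda^*|,\lambda^*)$ and $v=(r,-1,\ldots,-1)$. Then $w+12a$ is exceptional exactly if $\mu+av\in S_w$.

The sets $\{a:\mu+av\in A(C)\}$ are the closed sets of a Noetherian topology on $\Z$. By Proposition~\ref{prop:trans}, this topology is invariant under translations and independent of $\mu$. It has finitely many irreducible components. Some point lies in only one of them, and by translation every point does. The components are therefore the residue classes modulo some $m$.

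Suppose that a closed set contains a progression $a+m'\Z$. Finitely many of its translates by multiples of $m$ then cover the irreducible set $a+m\Z$. Thus one of these translates, and hence the set itself, contains $a+m\Z$.

It follows that the $\Z v$-periodic points of $S_w$ on the line $\mu+\Z v$ form residue classes modulo $m$. Proposition~\ref{prop:count} with $\Lambda'=\Z v$ bounds the remaining points. If a residue class occurs, then one of $\mu,\mu+v,\ldots,\mu+(m-1)v$ lies in $S_w$. By Theorem~\ref{thm:dim} this happens for $O(H^{r-\delta})$ vectors $\lambda^*\in[0,H]^r$.
\end{proof}

\begin{remark}
In every depth, the question of Kaneko and Koike thus has either a positive answer for all but $O(T^{1-\delta})$ weights up to $T$, or a negative answer on a whole arithmetic progression. Our method does not exclude the second alternative. The proof of Proposition~\ref{prop:nocoset} moves in the directions $\rho$ and $\alpha$ and permutes the exponents, and these operations do not preserve the condition $\lambda^*=0$.
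\end{remark}

\end{document}
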